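\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hz}{\mathsf H_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the switching Kirchhoff limit]
{Fast Switching on an Open Book:\\ A Short Proof of the Kirchhoff Limit}
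\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider Brownian motion on the doubled pages of a compact Riemannian open
book, with a page label that jumps at rates $q_\eps(r)Q_{ij}$ at distance
$r\le\eps$ from the binding. Marconi proved that the glued process converges
to a weighted Kirchhoff diffusion when the mass of $q_\eps$ tends to infinity
and its second moment tends to zero.

We give a short proof of this theorem, including the well-posedness of the
limiting martingale problem. The boundary layer is controlled by one scalar
differential inequality. Local times, reflected stochastic calculus and
difference-quotient estimates are not needed. The proof also shows that the
hypothesis on the second moment can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

A diffusing particle that reaches a branch point needs a rule for choosing
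where to go next. For Walsh's Brownian motion on a star \cite{Walsh}, the rule
is a probability vector $\pi$ on the rays. It appears in the generator as a
Kirchhoff condition: the $\pi$-average of the outgoing derivatives vanishes.
The same condition makes sense on an open book, where Riemannian manifolds
$M_1,\dots,M_k$, the pages, meet along a common boundary $\Gamma$, the binding.

Such conditions arise from several limiting procedures. Freidlin and Wentzell
obtained them by averaging, first on graphs \cite{FW93} and then on open books
\cite{FW04}. A procedure closer to the present one starts from Lejay's
snapping-out Brownian motion \cite{Lejay}, which changes half-line after an
exponential amount of local time at the origin. Bobrowski and Ratajczyk
\cite{BR} proved that its analogue on a star converges to Walsh's process as
the permeability grows. They work with explicit one-dimensional resolvents.
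Fast Markov switching at a boundary is also studied by Anagnostakis and
Colantoni \cite{AC}, whose chain modulates a Wentzell condition and is
independent of the underlying reflected motion.

This paper concerns the model of Marconi \cite{Marconi}. A particle performs
Brownian motion on the smoothed double of a page. At distance $r\le\eps$ from
$\Gamma$ it moves from page $i$ to page $j$ at rate $q_\eps(r)Q_{ij}$, where
$Q$ is an irreducible, possibly non-reversible, Markov generator with invariant
law $\pi$. The main theorem of \cite{Marconi} assumes that
\[
\Theta_\eps:=\int_0^\eps q_\eps(r)\,dr\longrightarrow\infty,
\qquad
\Xi_\eps:=\int_0^\eps r^2q_\eps(r)\,dr\longrightarrow0 .
\]
It concludes that the image of the particle in the open book converges in path
space, along any convergent family of starting points, to the Kirchhoff
diffusion with weights $\pi$. We know of no other proof of this result.
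Theorem~\ref{thm:main} below reaches the same conclusion from
$\Theta_\eps\to\infty$ alone.

We keep the plan of \cite{Marconi}, which is the perturbed test function method
\cite{PSV,EK}, and replace each of its three long steps by a short one.

The first step constructs the limit. In \cite{Marconi}, smoothness of the
resolvent up to the binding comes from difference-quotient estimates and a
bootstrap of them to all orders. We slide all pages simultaneously along
$\Gamma$ and use the smoothness of operator inversion, which gives every
tangential derivative at once. This is Angenent's parameter trick
\cite{Angenent}, with the truncated translations of Escher, Pr\"uss and
Simonett \cite{EPS}; see also \cite{Shao}.

The second step is tightness. In \cite{Marconi} it uses the Skorokhod map,
local-time bounds, a map collapsing the collar, and localization in charts. We
observe that the functions which depend only on the footpoint near $\Gamma$
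form an algebra that separates points and is unaffected by the switching. The
classical argument with $f$ and $f^2$ \cite[Section~3.9]{EK} then gives
tightness. The same algebra shows that the limiting generator is densely
defined.

The third step corrects the test functions in the boundary layer. Up to a
change of unknown, our corrector is the one in \cite{Marconi}. There it is
built by the Lax--Milgram theorem and bounded by energy estimates that involve
$\Xi_\eps$. We obtain it from an initial value problem, and read off its
existence and its bounds from the inequality $|u|''\ge2\lambda q_\eps|u|$, an
elementary relative of Kato's inequality \cite{Kato}. We also cut the quadratic
Taylor remainder of the test function out of the layer. The error in the
generator is then \emph{bounded} in the layer and uniformly small outside it.
Thus $\Xi_\eps$ never appears, and we only need to know that the particle
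spends little time in the layer.

Several short ingredients follow \cite{Marconi}: the domain $\cC_K$ and its
maximum principle, the weak resolvent problem and the recovery of normal
derivatives from it, Lemma~\ref{lem:coeff}, inequality \eqref{eq:gap}, and the
final passage to the limit. They are all proved again here. From the literature
we use only textbook results, chiefly interior elliptic regularity, the
generation theorem for Feller processes and Aldous' criterion, all three of
which \cite{Marconi} uses as well.

Section~\ref{sec:geometry} fixes the geometry. Sections~\ref{sec:target}
and~\ref{sec:micro} construct the limit and the switching processes.
Section~\ref{sec:tight} proves tightness, Section~\ref{sec:corrector} builds
the corrected test functions, and Section~\ref{sec:limit} states and proves the
convergence theorem.

\subsection{Notation}
\begin{itemize}
\item Smoothness of a function on a page includes the boundary.
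\item Spaces $D(I,\cM)$ of c\`adl\`ag paths carry the $J_1$ topology, and
$\Longrightarrow$ is convergence in law.
\item Constants $C$ may depend on the geometry, on $Q$, on the cutoffs and on
the test function. They never depend on $\eps$, on time or on the starting
point.
\item We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$.
\end{itemize}

\section{The open-book geometry}\label{sec:geometry}

\subsection{Pages and binding}
Let $n,k\ge2$. The pages $(M_i,g_i)$, $1\le i\le k$, are compact connected
smooth Riemannian $n$-manifolds. They have the same connected boundary
$\Gamma$ and induce the same metric $h$ on it. Gluing them along $\Gamma$ gives
a compact space $\cM$ with path metric $d$. The restriction of a function $f$
on $\cM$ to $M_i$ is written $f_i$, and
\[
\cG:=\{f\in C(\cM):\ f_i\in C^\infty(M_i)\text{ for all }i\}.
\]

\subsection{Collar coordinates}
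Let $r$ be the distance to $\Gamma$. For some $r_0>0$, the set $\{r\le r_0\}$
in each page has Fermi coordinates $(y,r)\in\Gamma\times[0,r_0]$. In them
$g_i=dr^2+h_i(r)$ with $h_i(0)=h$, and
\begin{equation}\label{eq:fermi}
\Delta_{g_i}=\partial_r^2+\kappa_i\partial_r+\Delta_{h_i(r)},
\qquad
\kappa_i=\tfrac12\operatorname{tr}\bigl(h_i^{-1}\partial_rh_i\bigr).
\end{equation}
On this collar we regard a tuple $(f_1,\dots,f_k)$ as an $\R^k$-valued function
of $(y,r)$. The cutoff $\zeta(r):=1-\chi(4r/r_0)$ equals $1$ for $r\le r_0/4$
and $0$ for $r\ge r_0/2$.

Let $\cA$ be the set of $f\in\cG$ such that, for some
$\phi\in C^\infty(\Gamma)$, one has $f_i(y,r)=\phi(y)$ for all $i$ in a
neighborhood of $\Gamma$. This is an algebra containing the constants. It
separates points: the functions $\zeta(r)\phi(y)$ separate the points of
$\Gamma$, and a bump function inside a page separates an interior point from
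any other point. By the Stone--Weierstrass theorem, $\cA$ is dense in $C(\cM)$.

\section{The limiting Kirchhoff diffusion}\label{sec:target}

Fix a probability vector $\pi$ with positive entries. As in \cite{Marconi}, set
\[
\cC_K:=\Bigl\{f\in\cG:\ \sum_i\pi_i\partial_rf_i=0\ \text{ and }\
\Delta_{g_1}f_1=\dots=\Delta_{g_k}f_k\ \text{ on }\Gamma\Bigr\},
\]
and define $A_0:\cC_K\to C(\cM)$ by $(A_0f)_i=\frac12\Delta_{g_i}f_i$. A
c\`adl\`ag process $Z$ solves the $(A_0,\cC_K,\mu_0)$ martingale problem if
$Z_0$ has law $\mu_0$ and $f(Z_t)-\int_0^tA_0f(Z_s)\,ds$ is a martingale for
every $f\in\cC_K$.

\begin{lemma}\label{lem:pmp}
The domain $\cC_K$ is dense in $C(\cM)$. If $f\in\cC_K$ attains its maximum at
$z$, then $A_0f(z)\le0$.
\end{lemma}

\begin{proof}
For $f\in\cA$ we have $\partial_rf_i=0$ and $\Delta_{g_i}f_i=\Delta_h\phi$ on
$\Gamma$. Hence $\cA\subset\cC_K$, which gives density. The second claim is
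clear if $z\notin\Gamma$. If $z\in\Gamma$, the numbers $\partial_rf_i(z)$ are
nonpositive with $\pi$-average zero, so they all vanish. Therefore
$\partial_r^2f_i(z)\le0$. Also $\Delta_h(f|_\Gamma)(z)\le0$, and
\eqref{eq:fermi} gives the claim.
\end{proof}

\begin{lemma}\label{lem:resolvent}
For every $G\in\cG$ there is $u\in\cC_K$ with $u-A_0u=G$.
\end{lemma}

\begin{proof}
Let $\cF$ be the closed subspace of $\bigoplus_iH^1(M_i)$ on which the $k$
traces on $\Gamma$ coincide. By the Riesz representation theorem there is a
unique $u\in\cF$ with
\begin{equation}\label{eq:weak}
\sum_i\pi_i\int_{M_i}\Bigl(u_iv_i+\tfrac12\ip{du_i}{dv_i}_{g_i}\Bigr)d\vol_{g_i}
=\sum_i\pi_i\int_{M_i}G_iv_i\,d\vol_{g_i},
\qquad v\in\cF .
\end{equation}
By interior elliptic regularity, $u_i$ is smooth away from $\Gamma$ and
satisfies $u_i-\frac12\Delta_{g_i}u_i=G_i$ there. We show that it is smooth
near a given $y_0\in\Gamma$.

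\smallskip\noindent\emph{Tangential derivatives.}
Take a chart $V\subset\R^{n-1}$ of $\Gamma$ around $y_0$. Choose
$\eta\in C_c^\infty(V\times[0,r_0))$ equal to $1$ on a box
$B=V_0\times(0,r_1)$, where $V_0$ is an open cube containing $y_0$. For small
$\xi\in\R^{n-1}$, the map
\[
\Psi_\xi(y,r):=\bigl(y+\eta(y,r)\xi,\ r\bigr),
\]
extended by the identity, is a diffeomorphism of each page. Its restriction to
$\Gamma$ is the same for all pages, so $v\mapsto v\circ\Psi_\xi$ is a bijection
of $\cF$. By a change of variables, $u^\xi:=u\circ\Psi_\xi$ solves
\eqref{eq:weak} with $g_i$ and $G_i$ replaced by $\Psi_\xi^*g_i$ and
$G_i\circ\Psi_\xi$. Write this equation as
\[
T_\xi u^\xi=\ell_\xi,\qquad T_\xi:\cF\to\cF^*,\quad \ell_\xi\in\cF^* .
\]
Its coefficients are jointly smooth in $\xi$ and in the point of the compact
page. Hence $T_\xi$ and $\ell_\xi$ are $C^\infty$ in $\xi$ for the norm
topologies. Each $T_\xi$ is invertible, again by the Riesz theorem, and
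inversion of bounded operators is a smooth map. Thus
$\xi\mapsto u^\xi=T_\xi^{-1}\ell_\xi$ is $C^\infty$ with values in $\cF$.

On $B$ we have $u_i^\xi(y,r)=u_i(y+\xi,r)$, so
$\partial_\xi^\beta u_i^\xi|_{\xi=0}=\partial_y^\beta u_i$ as distributions.
Therefore $\partial_y^\beta u_i\in H^1(B)$ for every multi-index $\beta$.

\smallskip\noindent\emph{Normal derivatives.}
By \eqref{eq:fermi},
\[
\partial_r^2u_i=2(u_i-G_i)-\kappa_i\partial_ru_i-\Delta_{h_i(r)}u_i
\qquad\text{on }B.
\]
Suppose that $\partial_r^j\partial_y^\beta u_i\in L^2(B)$ for all $\beta$ and
all $j\le l$, as we have just proved for $l=1$. Applying
$\partial_r^{l-1}\partial_y^\beta$ to the equation gives the same for $j=l+1$.
So $u_i$ belongs to every Sobolev space on $B$, and is smooth up to $\Gamma$.

\smallskip\noindent\emph{Conditions at the binding.}
We now know that $u\in\cG$. Green's formula turns \eqref{eq:weak} into
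$\int_\Gamma(\sum_i\pi_i\partial_ru_i)\,v\,d\vol_h=0$ for all $v\in\cG$, which
gives the Kirchhoff condition. Finally, $\Delta_{g_i}u_i=2(u_i-G_i)$ does not
depend on $i$ on $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:mp}
The closure of $A_0$ generates a conservative Feller semigroup on $C(\cM)$. For
each initial law $\mu_0$, the associated c\`adl\`ag process is the unique
solution in law of the $(A_0,\cC_K,\mu_0)$ martingale problem.
\end{proposition}

\begin{proof}
By \cite[Chapter~4, Proposition~1.7 and Theorems~2.2, 2.7, 4.1]{EK}, these
conclusions hold for any linear operator $A_0$ on the continuous functions of a
compact metric space such that: the domain is dense, $A_01=0$, the positive
maximum principle holds, and $I-A_0$ has dense range. Here $A_01=0$ is obvious.
The other conditions follow from Lemmas~\ref{lem:pmp} and~\ref{lem:resolvent},
since $\cG\supset\cA$ is dense.
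\end{proof}

This process is the \emph{weighted Kirchhoff diffusion}.

\section{The switching approximants}\label{sec:micro}

\subsection{Regularized metrics and doubles}
Let $0<\eps\le r_0/8$ and $0<\rho_\eps\le\eps$. This includes the scales
$\rho_\eps=o(\eps)$ used in \cite{Marconi}. On the collar put
\[
g_i^\eps:=dr^2+h_i^\eps(r),\qquad
h_i^\eps(r):=h+\chi(r/\rho_\eps)\bigl(h_i(r)-h\bigr),
\]
and let $g_i^\eps=g_i$ elsewhere. Then $g_i^\eps=g_i$ for $r\ge2\eps$. As in
\eqref{eq:fermi},
\[
\Delta_{g_i^\eps}=\partial_r^2+L_i^\eps,\qquad
L_i^\eps:=\kappa_i^\eps\partial_r+\Delta_{h_i^\eps(r)} .
\]

\begin{lemma}\label{lem:coeff}
In a fixed finite family of relatively compact charts covering $\Gamma$, the
coefficients of $L_i^\eps$ are bounded uniformly in $\eps$.
\end{lemma}

\begin{proof}
They are polynomials in the entries of $(h_i^\eps)^{-1}$ and the first
derivatives of $h_i^\eps$. The inverse and the $y$-derivatives are bounded,
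because $h_i^\eps$ is a convex combination of $h$ and $h_i$ with weights
independent of $y$. The $r$-derivative is
$\chi(r/\rho_\eps)\partial_rh_i+\rho_\eps^{-1}\chi'(r/\rho_\eps)(h_i-h)$. Its
last term vanishes unless $r\le2\rho_\eps$, and there $h_i-h=O(\rho_\eps)$.
\end{proof}

Since $g_i^\eps$ is a product near $\Gamma$, it extends by reflection to a
smooth metric on the double $\widetilde M_i$ of $M_i$. The doubled collar has
coordinates $(y,\tilde r)$ with $r=|\tilde r|$. Let
$\widetilde E:=\bigsqcup_i\widetilde M_i$, and let $p:\widetilde E\to\cM$ fold
each double onto its page and then glue the pages.

\subsection{The label generator}
Let $Q$ be an irreducible Markov generator on $\{1,\dots,k\}$. From now on
$\pi$ is its invariant law. Give $\R^k$ the inner product
$\ip uv=\sum_i\pi_iu_iv_i$, with norm $|\cdot|$ and operator norm $\|\cdot\|$.
Let $\Hz$ be the orthogonal complement of $\one=(1,\dots,1)$. From $Q\one=0$
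and $\pi^\top Q=0$ we get $Q\Hz\subset\Hz$ and, by expanding the square,
\[
-\ip u{Qu}=\tfrac12\sum_{i\ne j}\pi_iQ_{ij}(u_i-u_j)^2 .
\]
By irreducibility the right side vanishes only for constant $u$. So there is
$\lambda>0$ with
\begin{equation}\label{eq:gap}
-\ip u{Qu}\ge\lambda|u|^2,\qquad u\in\Hz .
\end{equation}

Let $q_\eps:[0,\infty)\to[0,\infty)$ be continuous and supported in $[0,\eps]$.

\begin{assumption}\label{ass}
As $\eps\to0$, $\ \Theta_\eps=\int_0^\eps q_\eps(r)\,dr\to\infty$.
\end{assumption}

We put $\delta_\eps:=\eps+\Theta_\eps^{-1}$ and take $\eps$ so small that
$\delta_\eps\le1$.

\subsection{The processes and their martingales}
The process $X^\eps$ on $\widetilde E$ moves as Brownian motion on the current
double. For $j\ne i$ it jumps from $(i,y,\tilde r)$ to $(j,y,\tilde r)$ at rate
$q_\eps(r)Q_{ij}$. For fixed $\eps$ the rates are bounded, so $X^\eps$ is
obtained by thinning a Poisson clock and has finitely many jumps in bounded
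time. The process of interest is
\[
Z^\eps:=p(X^\eps).
\]
Each jump of $Z^\eps$ has size at most $2\eps$, since its two endpoints lie
within $\eps$ of the same $y\in\Gamma$.

Call a tuple $F=(F_1,\dots,F_k)$ \emph{admissible} if $F_i\in C^2(M_i)$ and
$\partial_rF_i=0$ on $\Gamma$ for each $i$. The traces of the $F_i$ may differ.
Set
\[
(A_\eps F)_i:=\tfrac12\Delta_{g_i^\eps}F_i+q_\eps(r)(QF)_i ,
\]
where the last term is zero outside the collar. We view tuples as functions on
$\widetilde E$ by even extension. For admissible $F$ this extension is $C^2$.
It\^o's formula between jumps and compensation of the jumps therefore show that
\begin{equation}\label{eq:dynkin}
F(X_t^\eps)-\int_0^tA_\eps F(X_s^\eps)\,ds
\quad\text{is a martingale}
\end{equation}
in the filtration of $X^\eps$. It is a true martingale because it is bounded on
bounded time intervals. Apart from the bound on the jumps, \eqref{eq:dynkin} is
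the only property of $X^\eps$ that we use.

\section{Tightness and time spent in the layer}\label{sec:tight}

Both proofs in this section use test functions that the switching leaves
unchanged, so the size of $q_\eps$ plays no role in them.

\begin{lemma}\label{lem:occupation}
For every starting point and every $T<\infty$,
\[
\E\int_0^T1_{\{r(Z_s^\eps)\le2\eps\}}\,ds\le C(1+T)\eps .
\]
\end{lemma}

\begin{proof}
Define $W$ on $[0,r_0]$ by $W(0)=W'(0)=0$ and $W''(r)=1-\chi(r/(2\eps))$. Then
$W''\ge1_{[0,2\eps]}$, $0\le W'\le4\eps$ and $0\le W\le4r_0\eps$. Let
$w=\zeta(r)W(r)$ on every page. This tuple is admissible,
$\|w\|_\infty\le C\eps$ and $Qw=0$. By Lemma~\ref{lem:coeff},
\[
2(A_\eps w)_i=\zeta W''+2\zeta'W'+\zeta''W+\kappa_i^\eps(\zeta W)'
\ge1_{\{r\le2\eps\}}-C\eps .
\]
Now take expectations in \eqref{eq:dynkin}.
\end{proof}

\begin{lemma}\label{lem:tight}
Along any sequence $\eps\to0$, and for any starting points, the laws of
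$Z^\eps$ are tight in $D([0,\infty),\cM)$. Every limit law is carried by
continuous paths.
\end{lemma}

\begin{proof}
Let $f\in\cA$. It is admissible, and $q_\eps Qf=0$ for small $\eps$. So
$\|A_\eps f\|_\infty\le C$ by Lemma~\ref{lem:coeff}, and the same holds for
$f^2\in\cA$. Let $\tau$ be a bounded stopping time and $\theta>0$. The identity
$(b-a)^2=(b^2-a^2)-2a(b-a)$ and optional stopping in \eqref{eq:dynkin} give
\[
\E\bigl(f(Z^\eps_{\tau+\theta})-f(Z^\eps_\tau)\bigr)^2
\le\theta\bigl(\|A_\eps(f^2)\|_\infty+2\|f\|_\infty\|A_\eps f\|_\infty\bigr)
\le C\theta .
\]
Fix $\gamma>0$. The set $\{(z,z'):d(z,z')\ge\gamma\}$ is compact and $\cA$
separates points. Hence there are $f^{(1)},\dots,f^{(N)}\in\cA$ with
$\sum_j(f^{(j)}(z)-f^{(j)}(z'))^2\ge1$ on this set. For all small $\eps$, and
all $\tau$ and $\theta$, we obtain
\[
\Pp\bigl(d(Z^\eps_{\tau+\theta},Z^\eps_\tau)\ge\gamma\bigr)\le C_\gamma\theta .
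\]
Thus $d(Z^\eps_{\tau_\eps+\theta_\eps},Z^\eps_{\tau_\eps})\to0$ in probability
whenever the $\tau_\eps$ are uniformly bounded stopping times and
$\theta_\eps\to0$. On a compact metric space this implies tightness, by Aldous'
criterion (\cite{Aldous}, \cite[Chapter~16]{Kallenberg}). A limit in law of
processes whose largest jump tends to zero is continuous
\cite[Chapter~3, Theorem~10.2]{EK}.
\end{proof}

\section{The boundary-layer corrector}\label{sec:corrector}

A function in $\cC_K$ leaves the binding with a vector of slopes $a\in\Hz$,
whereas an admissible tuple must have slope zero. We therefore replace the
linear profile $ra$ by a profile $U_\eps(r)a$ that starts with slope zero,
reaches slope $a$ at $r=\eps$, and is annihilated by
$\frac12\partial_r^2+q_\eps Q$.

\begin{lemma}\label{lem:corrector}
There is a $C^2$ map $U_\eps:[0,\infty)\to\operatorname{End}(\Hz)$ such that
\begin{equation}\label{eq:ode}
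\tfrac12U_\eps''+q_\eps QU_\eps=0,\qquad U_\eps'(0)=0,\qquad
U_\eps'(r)=I\ \text{ for }r\ge\eps .
\end{equation}
It satisfies $\|U_\eps'(r)\|\le C$ and $\|U_\eps(r)-rI\|\le C\delta_\eps$ for
all $r\ge0$.
\end{lemma}

\begin{proof}
For $c\in\Hz\setminus\{0\}$, let $u:[0,\infty)\to\Hz$ solve the linear initial
value problem
\[
u''=-2q_\eps Qu,\qquad u(0)=c,\quad u'(0)=0,
\]
and put $m=|u|$. By \eqref{eq:gap},
\[
\tfrac12(m^2)''=|u'|^2+\ip u{u''}\ge|u'|^2+2\lambda q_\eps m^2 .
\]
So $m^2$ is convex with zero slope at $0$. Hence $m\ge|c|>0$, and $m$ is $C^2$
with $m'(0)=0$. Since $\frac12(m^2)''=mm''+(m')^2$ and $|m'|\le|u'|$, we get
$m''\ge2\lambda q_\eps m$. Integrating over $[0,\eps]$ yields
\begin{equation}\label{eq:key}
2\lambda\Theta_\eps|c|\ \le\ 2\lambda\int_0^\eps q_\eps m\,dr\ \le\ m'(\eps)\
\le\ |u'(\eps)| .
\end{equation}
In particular the linear map $c\mapsto u'(\eps)$ is injective, hence a
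bijection of $\Hz$. For $a\in\Hz$ let $U_\eps(\cdot)a$ be the solution $u$ with
$u'(\eps)=a$. Then \eqref{eq:ode} holds, because $u''=0$ on $[\eps,\infty)$.
By \eqref{eq:key} and the equation,
\[
|u(0)|\le\frac{|a|}{2\lambda\Theta_\eps},\qquad
\sup_{r\ge0}|u'(r)|\le2\|Q\|\int_0^\eps q_\eps m\,dr
\le\frac{\|Q\|}{\lambda}|a| .
\]
Thus $|u(r)-ra|\le C\delta_\eps|a|$ on $[0,\eps]$, and $u(r)-ra$ is constant
for $r\ge\eps$.
\end{proof}

\subsection{Corrected test functions}
Fix $f\in\cC_K$. On the collar, Taylor's formula gives
\[
f(y,r)=\phi(y)\one+r\,a(y)+r^2b(y,r)
\]
with $\phi$, $a$ and $b$ smooth. The Kirchhoff condition says exactly that
$a(y)\in\Hz$. We may therefore define
\begin{equation}\label{eq:feps}
f^\eps:=f+\zeta(r)\bigl(U_\eps(r)-rI\bigr)a(y)
-\bigl(1-\chi(r/\eps)\bigr)r^2b(y,r)
\end{equation}
on the collar, and $f^\eps:=f$ elsewhere. Both corrections vanish for
$r\ge r_0/2$.

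\begin{lemma}\label{lem:test}
The tuple $f^\eps$ is admissible, and on every page
\[
|f^\eps-f|\le C\delta_\eps,\qquad
|A_\eps f^\eps-A_0f|\le C\delta_\eps+C\,1_{\{r\le2\eps\}} .
\]
\end{lemma}

\begin{proof}
The two corrections in \eqref{eq:feps} are $C^2$, and their sizes are
$O(\delta_\eps)$ and $O(\eps^2)$. This gives the first bound.

\smallskip\noindent\emph{Region I: $r\le2\eps$.}
Here $\zeta=1$, so
\[
f^\eps=\phi(y)\one+U_\eps(r)a(y)+\chi(r/\eps)\,r^2b(y,r).
\]
Each term has zero $r$-derivative at $r=0$, so $f^\eps$ is admissible. In the
collar,
\[
A_\eps=\bigl(\tfrac12\partial_r^2+q_\eps Q\bigr)+\tfrac12L^\eps,
\]
where $L^\eps$ acts as $L_i^\eps$ on the $i$th component. The bracket
annihilates the first two terms of $f^\eps$, by $Q\one=0$ and \eqref{eq:ode}.
Their images under $L^\eps$ are bounded, because $L^\eps$ has bounded
coefficients and only one $r$-derivative, while $U_\eps$ and $U_\eps'$ are
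bounded on $[0,2\eps]$. The third term vanishes wherever $q_\eps\ne0$. Its
derivatives up to order two are bounded, because the $j$th derivative of
$\chi(r/\eps)r^2$ is $O(\eps^{2-j})$ on $[0,2\eps]$. Hence
$|A_\eps f^\eps|\le C$ in this region, and $|A_0f|\le C$ as well.

\smallskip\noindent\emph{Region II: $r>2\eps$.}
Here $q_\eps=0$ and $g_i^\eps=g_i$, so the error on page $i$ is
$\frac12\Delta_{g_i}(f_i^\eps-f_i)$. Moreover
\[
f^\eps-f=\bigl(U_\eps(\eps)-\eps I\bigr)\,\zeta(r)a(y).
\]
This is a constant operator of norm $O(\delta_\eps)$ applied to a fixed smooth
$\Hz$-valued function. The error is therefore $O(\delta_\eps)$.
\end{proof}

\begin{remark}[The role of the second moment]
The function $U_\eps(r)a-ra$ is the corrector $v_a^\eps$ of \cite{Marconi}. The
last term of \eqref{eq:feps} has no counterpart there. Without it the error
contains $r^2q_\eps Qb$, and this is the term that calls for $\Xi_\eps\to0$.
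\end{remark}

\section{Convergence to the Kirchhoff diffusion}\label{sec:limit}

\begin{proposition}\label{prop:generator}
For $f\in\cC_K$, every starting point and every $T<\infty$,
\[
\E\int_0^T\bigl|A_\eps f^\eps(X_s^\eps)-A_0f(Z_s^\eps)\bigr|\,ds
\le C(1+T)\bigl(\eps+\Theta_\eps^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:test} and~\ref{lem:occupation}.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, start $X^\eps$ at points $x_\eps\in\widetilde E$
with $p(x_\eps)\to z\in\cM$. Let $Z$ be the unique solution of the martingale
problem for $(A_0,\cC_K)$ started at $z$. Then $Z$ is almost surely continuous
and, for every $T<\infty$,
\[
Z^\eps\Longrightarrow Z\qquad\text{in }D([0,T],\cM)\quad\text{as }\eps\to0 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tight}, every sequence $\eps\to0$ has a subsequence along
which $Z^\eps\Longrightarrow\overline Z$ in $D([0,\infty),\cM)$, with
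$\overline Z$ continuous and $\overline Z_0=z$. Take $f\in\cC_K$, times
$0\le s_1\le\dots\le s_l\le s<t$ and $H\in C(\cM^l)$. Define
\[
\Lambda(\omega):=H(\omega_{s_1},\dots,\omega_{s_l})
\Bigl(f(\omega_t)-f(\omega_s)-\int_s^tA_0f(\omega_v)\,dv\Bigr).
\]
For $\omega=Z^\eps$, compare the bracket with the increment over $[s,t]$ of the
martingale \eqref{eq:dynkin} for $F=f^\eps$. By Lemma~\ref{lem:test} and
Proposition~\ref{prop:generator}, they differ by at most $C(1+t)\delta_\eps$ in
$L^1$. Hence
\[
|\E\Lambda(Z^\eps)|\le C(1+t)\|H\|_\infty\,\delta_\eps\longrightarrow0 .
\]
The functional $\Lambda$ is bounded, measurable, and continuous at every
continuous path. So $\E\Lambda(\overline Z)=0$, which means that $\overline Z$
solves the martingale problem started at $z$. By Proposition~\ref{prop:mp} it
has the law of $Z$.

Thus $Z$ is continuous and $Z^\eps\Longrightarrow Z$ in $D([0,\infty),\cM)$.
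Restriction to $[0,T]$ is continuous at continuous paths, so the convergence
also holds in $D([0,T],\cM)$.
\end{proof}

\begin{remark}[Range of switching rates]
Theorem~\ref{thm:main} contains the main theorem of \cite{Marconi}, including
the case $z\in\Gamma$ with arbitrary initial labels. To see the gain, let
$q_\eps(r)=\eps^{-\alpha}q(r/\eps)$ for a fixed nonzero continuous $q\ge0$
supported in $[0,1]$. Then $\Theta_\eps$ and $\Xi_\eps$ are multiples of
$\eps^{1-\alpha}$ and $\eps^{3-\alpha}$. The hypotheses of \cite{Marconi} hold
for $1<\alpha<3$, and Assumption~\ref{ass} holds for all $\alpha>1$.
\end{remark}

\begin{remark}[Curvature]
The second fundamental forms of the pages affect the layer only through the
bounded coefficients of $L_i^\eps$. These act on functions with bounded
derivatives, for an expected time $O(\eps)$. This accounts for the absence of
curvature from the interface condition, found in \cite{Marconi}.
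\end{remark}

\end{document}
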